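\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Small critical points of the relative fractional perimeter]{A short construction of small critical points of the relative fractional perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malchiodi, Novaga and Pagliardini proved that a domain contains small, nearly round sets of constant relative fractional mean curvature close to each strict local extremum and each non-degenerate critical point of a nonlocal potential. We give a short and self-contained proof. The Leibniz rule replaces the H\"older theory of the nonlocal mean curvature operator, and an exact formula replaces the expansions of the reduced energy.
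\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Solutions of isoperimetric problems with small volume tend to be almost round, and the ambient geometry decides where they lie. On a Riemannian manifold their position is governed by the scalar curvature: Ye \cite{Y} found small spheres of constant mean curvature around its non-degenerate critical points. For the perimeter relative to a domain, Fall \cite{F} showed that small minimizers concentrate at the maxima of the mean curvature of the boundary.

The same question can be asked for the fractional perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS}. Given $s\in(0,1/2)$, an open set $\Omega\subseteq\R^N$ and $E\subset\Omega$, the relative fractional perimeter and mean curvature are
\[
P_s(E,\Omega):=\int_E\int_{\Omega\setminus E}\frac{\di x\di y}{|x-y|^{N+2s}},\qquad
H_s^\Omega(\partial E)(x):=\mathrm{P.V.}\int_\Omega\frac{\chi_{\Omega\setminus E}(y)-\chi_E(y)}{|x-y|^{N+2s}}\di y .
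\]
They arise in the nonlocal capillarity model of Maggi and Valdinoci \cite{MV}. Malchiodi, Novaga and Pagliardini \cite{MNP} discovered that small critical points in the interior of $\Omega$ are located by the potential
\[
V_\Omega(x):=\int_{\R^N\setminus\Omega}\frac{\di y}{|x-y|^{N+2s}},\qquad x\in\Omega .
\]
Our purpose is to give a simpler proof of their main result, \cite[Theorem 1.1]{MNP}. We write $B$ for the unit ball, $S:=\partial B$ and $\omega_N:=|B|$.

\begin{thm}\label{main}
Let $\Omega\subset\R^N$ be open, $s\in(0,1/2)$ and $m\in\mathbb N$. Let $x_0\in\Omega$ be a strict local extremum or a non-degenerate critical point of $V_\Omega$. Then there are $\bar\eps,C>0$ such that for each $\eps\in(0,\bar\eps)$ there is an open set $E^\eps\Subset\Omega$ of volume $\eps$ whose boundary has constant $H_s^\Omega$ curvature. Moreover, with $r:=(\eps/\omega_N)^{1/N}$,
\[
\partial E^\eps=\{\xi_\eps+r(1+w_\eps(x))x: x\in S\},\qquad \|w_\eps\|_{C^m(S)}\le Cr^{2s},
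\]
and $\xi_\eps\to x_0$ as $\eps\to0$.
\end{thm}

In \cite{MNP} the set $\Omega$ is bounded and smooth, and $w_\eps$ is estimated in $C^{1,\beta}$. The multiplicity result of that paper also follows from our argument; here $\cat$ is the Lusternik--Schnirelman category. We do not consider the separate results of \cite{MNP} on half-spaces.

\begin{coro}\label{coro}
If $\Omega$ is bounded and has smooth boundary, then for all small $\eps>0$ it contains at least $\cat(\Omega)$ distinct nearly spherical sets of volume $\eps$ with constant $H_s^\Omega$ curvature.
\end{coro}

The proof in \cite{MNP}, the only earlier one known to us, is a Lyapunov--Schmidt reduction with two ingredients. The first comes from Cabr\'e, Fall and Weth \cite{CFW}: near the sphere, the fractional mean curvature is a smooth map from $C^{1,\beta}(S)$ to $C^{\beta-2s}(S)$, and its linearization is invertible up to translations. The proof of smoothness is long, and is described in \cite{CFW} as the hardest step of that paper. The second ingredient is a series of expansions of the curvature, the correction and the energy, together with their derivatives with respect to the center.

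We keep the reduction but need neither ingredient, for the following reasons.
\begin{enumerate}
\item The fractional perimeter of a radial graph $u$ is the integral, against a \emph{finite} measure on $S\times S$, of an analytic function of $u(x)$, $u(y)$ and their difference quotient. If we differentiate only along simultaneous rotations of $x$ and $y$, these three functions lie in a Banach algebra. The gradient of the perimeter is then a convergent power series. We take this gradient in the scalar product given by the second variation, so that its linearization is the identity.
\item The gradient of the reduced energy is exactly $-\int_E\nabla V_\Omega$, where $E$ is the corrected ball. No estimate on the derivative of the correction is required.
\end{enumerate}

Several of the tools have appeared before. Lemma \ref{l:formula} rewrites a formula of Figalli, Fusco, Maggi, Millot and Morini \cite[Section 2]{FFMMM}. The spectral gap in Lemma \ref{l:gap} is known from the explicit eigenvalues (see the same section); we prove it by an integration by parts. Simultaneous rotations are used by Cesaroni and Novaga \cite{CN} to estimate the curvature in H\"older spaces. Difference quotients and Sobolev gradients are used in a similar spirit by Reiter and Schumacher \cite{RS} for the M\"obius energy. Finally, the variational reduction is standard \cite{AM2}, and so is the use of translations to remove Lagrange multipliers. The point of this note is that, combined through Lemma \ref{l:algebra}, these tools give a proof that relies only on textbook results.

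Section \ref{sec2} contains the formula for the perimeter, the spectral gap and the function spaces. Theorem \ref{main} and Corollary \ref{coro} are proved in Section \ref{sec3}. For completeness, the Appendix proves the first variation formula.

\section{Notation and preliminary results}\label{sec2}

We assume $N\ge2$; the elementary case $N=1$ is covered by Remark \ref{r:one}. We set $p:=N+2s$, $V:=V_\Omega$ and $P_s(E):=P_s(E,\R^N)$, and we denote by $K_\delta(z):=\max\{|z|,\delta\}^{-p}$ the truncated kernel. Integrals over hypersurfaces are taken with respect to area, and $C$ is a constant that may change from line to line.

For $E\Subset\Omega$ the definitions give
\begin{equation}\label{split}
P_s(E,\Omega)=P_s(E)-\int_EV .
\end{equation}
The function $V$ is real analytic in $\Omega$. Indeed, if $\xi\in\Omega$, $y\notin\Omega$ and $z\in\mathbb C^N$ satisfies $|z-\xi|<\frac14\dist(\xi,\partial\Omega)$, then $\sum_i(z_i-y_i)^2$ differs from $|\xi-y|^2$ by at most $\frac9{16}|\xi-y|^2$. Hence the integral defining $V$ extends holomorphically near $\xi$.

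The next lemma is well known (see \cite[Section 6]{FFMMM} and the Appendix).

\begin{lemma}\label{l:first}
Let $E\Subset\Omega$ be an open set with $C^2$ boundary and outer normal $\nu$, and let $\phi_\tau$ be the flow of a vector field $Y\in C_c^\infty(\R^N;\R^N)$. Then $H_s^\Omega(\partial E)$ is continuous on $\partial E$, and
\[
\frac{\di}{\di\tau}\Big|_{\tau=0}P_s(\phi_\tau(E),\Omega)=\int_{\partial E}H_s^\Omega(\partial E)\,Y\cdot\nu .
\]
\end{lemma}

We parametrize radial graphs so that the volume is affine. For $u\in C^1(S)$ small, let
\[
E_u:=\{\ell x: x\in S,\ 0\le \ell<\rho(u(x))\},\qquad \rho(a):=(1+Na)^{1/N}.
\]
In the coordinates $(a,x)\mapsto\rho(a)x$, with $a>-1/N$, Lebesgue measure is $\di a\di x$. In particular $|E_u|=\omega_N+\int_Su$.

On $M:=\{(x,y)\in S\times S:x\ne y\}$ we define
\[
\di\mu:=\frac{\di x\di y}{|x-y|^{p-2}},\qquad Tu(x,y):=\Big(u(x),\,u(y),\,\frac{u(x)-u(y)}{|x-y|}\Big).
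\]
Since $p-2<N-1$, the measure $\mu$ is finite. By symmetry, both of its marginals equal $\kappa\di x$ for a constant $\kappa>0$. Note also that $\|Tu\|_{L^\infty}\le C\|u\|_{C^1}$.

\begin{lemma}\label{l:formula}
There is a function $\Gamma$, real analytic near $0\in\R^3$ and with $\Gamma(0)=1$, such that for all small $u\in C^1(S)$
\[
P_s(E_u)=\int_MF(Tu)\di\mu,\qquad\text{where}\quad F(z):=\frac{P_s(B)}{\mu(M)}\,\rho(z_1)^{N-2s}+\frac{z_3^2}{2}\,\Gamma(z).
\]
\end{lemma}

\begin{proof}
For $(x,y)\in M$ let $k(a,b):=|\rho(a)x-\rho(b)y|^{-p}$ and $L(a',b'):=\int_{a<a'}\int_{b>b'}k$. Both are unchanged when $x$ and $y$ are swapped, because
\begin{equation}\label{dist}
|\rho(a)x-\rho(b)y|^2=\rho(a)\rho(b)|x-y|^2+(a-b)^2\rho[a,b]^2,
\end{equation}
where $\rho[a,b]:=\int_0^1\rho'(b+\theta(a-b))\di\theta$. Writing $z=Tu(x,y)$, we therefore have $2P_s(E_u)=\int_S\int_S\big(L(z_1,z_2)+L(z_2,z_1)\big)$. Comparing domains of integration gives
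\[
L(z_1,z_2)+L(z_2,z_1)=L(z_1,z_1)+L(z_2,z_2)+\int_{z_2}^{z_1}\!\!\int_{z_2}^{z_1}k(a,b)\di a\di b .
\]
By rotation invariance and scaling, $\int_SL(a,a)\di y=\rho(a)^{N-2s}P_s(B)/|S|$. Thus the first two terms on the right produce the first term of $F$. In the last one substitute $a=z_2+\theta_1(z_1-z_2)$ and $b=z_2+\theta_2(z_1-z_2)$. By \eqref{dist} it becomes $z_3^2\,\Gamma(z)|x-y|^{2-p}$, with
\[
\Gamma(z):=\int_0^1\!\!\int_0^1\Big(\rho(a)\rho(b)+(\theta_1-\theta_2)^2z_3^2\,\rho[a,b]^2\Big)^{-p/2}\di\theta_1\di\theta_2 .
\]
For small $z\in\mathbb C^3$ the bracket is holomorphic and uniformly close to $1$, so $\Gamma$ is analytic.
\end{proof}

The vector $\nabla F(0)$ is a multiple of $(1,0,0)$, and so
\begin{equation}\label{crit}
\int_M\nabla F(0)\cdot T\varphi\di\mu=0\qquad\text{whenever }\int_S\varphi=0 .
\end{equation}
The second variation at the ball is, for some constant $\Lambda$,
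\begin{equation}\label{Q}
\begin{aligned}
Q(\varphi,\psi)&:=\int_MD^2F(0)\,T\varphi\cdot T\psi\di\mu\\
&\phantom{:}=\int_S\int_S\frac{(\varphi(x)-\varphi(y))(\psi(x)-\psi(y))}{|x-y|^p}\di x\di y-\Lambda\int_S\varphi\psi .
\end{aligned}
\end{equation}
We abbreviate $Q(\varphi):=Q(\varphi,\varphi)$. Let $\E_k$ be the space of spherical harmonics of degree $k$, and let $W$ be the space of finite sums of spherical harmonics of degree at least $2$. We shall use the Funk--Hecke theorem: an integral operator on $S$ whose kernel is a continuous function of $x\cdot y$ acts on each $\E_k$ as a scalar (see \cite[Chapter 2]{AH}).

\begin{lemma}\label{l:gap}
The spaces $\E_k$ are $Q$-orthogonal, and $\|T\varphi\|_{L^2(\mu)}^2\le C\,Q(\varphi)$ for all $\varphi\in W$.
\end{lemma}

\begin{proof}
The operator $\varphi\mapsto2\int_S(\varphi(x)-\varphi(y))K_\delta(x-y)\di y$ acts on $\E_k$ as a scalar. We find this scalar by taking $\varphi=\re(x_1+ix_2)^k$ and $x=e_1$. Letting $\delta\to0$, we obtain for $\varphi\in\E_k$
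\[
Q(\varphi,\psi)=(\lambda_k-\Lambda)\int_S\varphi\psi,\qquad \lambda_k:=2\int_S\frac{1-\re(y_1+iy_2)^k}{|e_1-y|^p}\di y .
\]
This gives the orthogonality.

We have $B+\tau e_1=E_{u_\tau}$, where $u_\tau=\tau x_1+O(\tau^2)$ in $C^1(S)$ and $\int_Su_\tau=0$. Lemma \ref{l:formula} and \eqref{crit} yield $0=P_s(E_{u_\tau})-P_s(B)=\frac12\tau^2Q(x_1)+O(\tau^3)$. Hence $\Lambda=\lambda_1$.

Now write $y_1+iy_2=Re^{i\theta}$. In these variables the area of $S$ has the form $\di\theta\di\eta(R)$, where $\eta$ is a measure on $[0,1]$ that gives positive mass to $(\frac12,1]$. Moreover $|e_1-y|^{-p}=g_R(\theta):=(2-2R\cos\theta)^{-p/2}$, and $g_R'<0$ on $(0,\pi)$ for $R>0$. Integrating by parts in $\theta$,
\begin{align*}
\lambda_k-\lambda_1&=4\int\!\!\int_0^\pi\big(R\cos\theta-R^k\cos k\theta\big)\,g_R\di\theta\di\eta\\
&=4\int\!\!\int_0^\pi\Big(R\sin\theta-R^k\,\frac{\sin k\theta}{k}\Big)|g_R'|\di\theta\di\eta .
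\end{align*}
(The value $R=1$ has positive mass only if $N=2$, and then the boundary term is $O(\theta^{3-p})\to0$.) For $k\ge2$ we have $|\sin k\theta|/k\le\min\{\sin\theta,\frac12\}$, so the last bracket is at least $(R\sin\theta-\frac12)^+$. Therefore $\lambda_k-\lambda_1\ge\gamma$ for some $\gamma>0$ independent of $k\ge2$. It follows that $Q(\varphi)\ge\gamma\int_S\varphi^2$ on $W$. To conclude, observe that $\|T\varphi\|^2_{L^2(\mu)}=Q(\varphi)+(\Lambda+2\kappa)\int_S\varphi^2$.
\end{proof}

We turn to the function spaces. Let $Z$ stand for any of the rotation fields $x_i\partial_j-x_j\partial_i$ on $S$, and $Z^\alpha$ for any ordered product of $|\alpha|$ of them. On functions on $M$ we let $Z$ act by rotating $x$ and $y$ simultaneously. Rotations preserve $|x-y|$, $\mu$, $Q$ and each $\E_k$. Consequently
\begin{equation}\label{commute}
ZT=TZ,\qquad Z\E_k\subset\E_k,\qquad Z\text{ is skew-symmetric for $Q$ and for $L^2(\mu)$}.
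\end{equation}
Fix an integer $m\ge N$; it suffices to prove Theorem \ref{main} for such $m$. Let $X$ be the completion of $W$ in the norm
\[
\|u\|_X^2:=\sum_{|\alpha|\le2m}Q(Z^\alpha u).
\]
Equivalently, $X$ consists of the series $\sum_{k\ge2}u_k$ with $u_k\in\E_k$ and $\sum_k\|u_k\|_X^2<\infty$. The fields $Z$ span the tangent spaces of $S$, and $2m>m+1+\frac{N-1}2$. So Lemma \ref{l:gap} and the Sobolev embedding give
\begin{equation}\label{embed}
X\subset H^{2m}(S)\subset C^{m+1}(S)
\end{equation}
with continuous inclusions.

Let $\A_0$ be the set of $f\in C^\infty(M)$ such that every $Z^\alpha f$ is bounded. Let $\A$ be its completion in the norm
\[
\|f\|_\A:=\sum_{|\alpha|\le2m}\|Z^\alpha f\|_{L^2(\mu)}+\sum_{|\alpha|\le m}\|Z^\alpha f\|_{L^\infty}.
\]
As for Sobolev spaces, we regard $\A$ as a space of functions on $M$, the derivatives being weak ones. It contains the constants and the coordinates $x_i$.

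\begin{lemma}\label{l:algebra}
The following statements hold.
\begin{enumerate}
\item[(i)] $\|fg\|_\A\le C\|f\|_\A\|g\|_\A$. Hence, if $\Theta$ is real analytic near $0\in\R^n$, the map $f\mapsto\Theta\circ f$ is smooth from a neighborhood of $0$ in $\A^n$ to $\A$.
\item[(ii)] $T:X\to\A^3$ is bounded.
\item[(iii)] There is a bounded linear map $T^*:\A^3\to X$ such that
\[
Q(T^*f,\varphi)=\int_Mf\cdot T\varphi\di\mu\qquad\text{for all }f\in\A^3,\ \varphi\in X .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By density it is enough to prove the bounds on $\A_0$ and $W$.

(i) Expand $Z^\alpha(fg)$ by the Leibniz rule. If $|\alpha|\le2m$, then in each term one factor carries at most $m$ derivatives. We bound that factor in $L^\infty$ and the other in $L^2(\mu)$. If $|\alpha|\le m$, we bound both in $L^\infty$. This proves the inequality. It follows that the Taylor series of $\Theta$, evaluated at $f$, converges absolutely in $\A$ for small $\|f\|_{\A^n}$, and so defines a smooth map. Its sum is $\Theta\circ f$, since convergence in $\A$ is uniform.

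(ii) We have $Z^\alpha Tu=TZ^\alpha u$. The $L^2(\mu)$ norms are bounded by Lemma \ref{l:gap}, and the $L^\infty$ norms by \eqref{embed}.

(iii) For $k\ge2$ define $T_k^*f\in\E_k$ by requiring $Q(T_k^*f,\varphi)=\int_Mf\cdot T\varphi\di\mu$ for all $\varphi\in\E_k$. For $v=\sum_{k=2}^nT_k^*f$, Lemma \ref{l:gap} gives $Q(v)=\int_Mf\cdot Tv\di\mu\le C\|f\|_{L^2(\mu)}Q(v)^{1/2}$. Thus
\[
\sum_{k\ge2}Q(T_k^*f)\le C\|f\|^2_{L^2(\mu)} .
\]
By \eqref{commute}, for every $\varphi\in\E_k$,
\[
Q(ZT_k^*f,\varphi)=-Q(T_k^*f,Z\varphi)=-\int_Mf\cdot ZT\varphi\di\mu=\int_MZf\cdot T\varphi\di\mu ,
\]
that is, $ZT_k^*f=T_k^*Zf$. Applying the previous bound to each $Z^\alpha f$, we find $\sum_k\|T_k^*f\|_X^2\le C\|f\|_{\A^3}^2$. So $T^*f:=\sum_{k\ge2}T_k^*f$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Let $r:=(\eps/\omega_N)^{1/N}$. For $\xi\in\Omega$ and small $u\in X$, the set $\xi+rE_u$ has volume exactly $\eps$, since $\int_Su=0$. When it is compactly contained in $\Omega$, \eqref{split} and Lemma \ref{l:formula} give
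\begin{equation}\label{I}
I_r(\xi,u):=P_s(\xi+rE_u,\Omega)=r^{N-2s}\int_MF(Tu)\di\mu-\int_{\xi+rE_u}V .
\end{equation}
The last integral equals $r^N\int_S\int_{-1/N}^{u(x)}V(\xi+r\rho(a)x)\di a\di x$, so $I_r$ is of class $C^1$. We first make $I_r$ stationary with respect to $u$.

\begin{prop}\label{p:reduction}
Let $U\Subset\Omega$ be open. For all small $r>0$ there is a smooth map $U\ni\xi\mapsto u_{r,\xi}\in X$ such that
\[
\partial_uI_r(\xi,u_{r,\xi})=0,\qquad\|u_{r,\xi}\|_X\le Cr^{2s},
\]
with $C$ independent of $r$ and $\xi$.
\end{prop}

\begin{proof}
We introduce an independent parameter $t$ and set
\[
G(\xi,r,t,u):=T^*\Big(\nabla F(Tu)-\frac t\kappa\,V\big(\xi+r\rho(u(x))x\big)\,(1,0,0)\Big).
\]
Since $F$, $\rho$ and $V$ are analytic, Lemma \ref{l:algebra} shows that $G$ is a smooth $X$-valued map near each point $(\xi,0,0,0)$ with $\xi\in\Omega$. Differentiating \eqref{I}, we get
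\[
\partial_uI_r(\xi,u)[\varphi]=r^{N-2s}\,Q\big(G(\xi,r,r^{2s},u),\varphi\big)\qquad\text{for all }\varphi\in X .
\]
It therefore suffices to solve $G=0$ with $t=r^{2s}$.

At $t=0$ and $u=0$ we have $G=T^*\nabla F(0)=0$ by \eqref{crit}. At the same points $\partial_uG=T^*D^2F(0)\,T=\mathrm{Id}$, by the definitions of $Q$ and $T^*$. As $\overline U$ is compact, there is $\delta>0$ such that
\[
\|\partial_uG-\mathrm{Id}\|\le\tfrac12,\qquad\|G(\xi,r,t,0)\|_X\le C|t|
\]
whenever $\xi\in\overline U$ and $|r|,|t|,\|u\|_X\le\delta$. For small $r$, the map $u\mapsto u-G(\xi,r,r^{2s},u)$ is then a contraction of the ball $\{\|u\|_X\le\delta\}$ into itself. Its fixed point $u_{r,\xi}$ satisfies
\begin{equation}\label{size}
\|u_{r,\xi}\|_X\le2\|G(\xi,r,r^{2s},0)\|_X\le Cr^{2s},
\end{equation}
and it is smooth in $\xi$ by the implicit function theorem.
\end{proof}

It remains to choose the center. On $U$ we define the smooth function
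\[
\Psi_r(\xi):=-\frac1\eps\,I_r(\xi,u_{r,\xi}).
\]

\begin{prop}\label{p:center}
Let $r$ be small, $\xi\in U$ and $E:=\xi+rE_{u_{r,\xi}}$. Then
\begin{equation}\label{gradient}
\nabla\Psi_r(\xi)=\frac1{|E|}\int_E\nabla V=\nabla V(\xi)+O(r),
\end{equation}
uniformly in $\xi$. If $\nabla\Psi_r(\xi)=0$, then $H_s^\Omega(\partial E)$ is constant.
\end{prop}

\begin{proof}
Write $u=u_{r,\xi}$. Since $\partial_uI_r(\xi,u)=0$, the chain rule and \eqref{I} give
\[
-\eps\nabla\Psi_r(\xi)=\partial_\xi I_r(\xi,u)=-\int_E\nabla V .
\]
This proves \eqref{gradient}, because $|E|=\eps$ and $E\subset B_{2r}(\xi)$.

Suppose that $\nabla\Psi_r(\xi)=0$, and translate $\Omega$ so that $\xi=0$. By \eqref{embed} the boundary of $E$ is of class $C^2$, so Lemma \ref{l:first} applies. Let $h(x)$ be the value of $H_s^\Omega(\partial E)$ at the point $r\rho(u(x))x$.

Given $\varphi\in W$, take a field equal to $Y(y)=r^N\varphi(y/|y|)\,y/|y|^N$ near $\partial E$. For small $\tau$, its flow carries $E$ to $rE_{u+\tau\varphi}$. Since $y\cdot\nu/|y|^N$ is the density of solid angle on $\partial E$,
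\[
0=\partial_uI_r(0,u)[\varphi]=\int_{\partial E}H_s^\Omega(\partial E)\,Y\cdot\nu=r^N\int_Sh\varphi .
\]
Thus the continuous function $h$ belongs to $\E_0\oplus\E_1$, that is, $h(x)=c+\beta\cdot x$ with $c\in\R$ and $\beta\in\R^N$.

Next take $Y=\beta$ near $\overline E$. As $\partial_\xi I_r(0,u)=0$, Lemma \ref{l:first} and the divergence theorem give
\[
0=\int_{\partial E}\Big(c+\frac{\beta\cdot y}{|y|}\Big)\beta\cdot\nu=\int_E\frac{|\beta|^2|y|^2-(\beta\cdot y)^2}{|y|^3}\di y .
\]
(The function $y/|y|$ lies in $W^{1,1}(E)$, because $N\ge2$.) If $\beta\ne0$, the last integrand is positive almost everywhere. Hence $\beta=0$ and $h$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a ball $U\Subset\Omega$ centered at $x_0$. We claim that, for each small $\delta>0$ and all sufficiently small $r$, the function $\Psi_r$ has a critical point in $D:=\overline{B_\delta(x_0)}$.

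Suppose first that $x_0$ is a strict local minimum, so that $\min_{\partial D}V>V(x_0)$. By \eqref{gradient}, on $D$ we have $\Psi_r-\Psi_r(x_0)=V-V(x_0)+O(r)$. For small $r$ the minimum of $\Psi_r$ over $D$ is therefore attained in the interior. A strict local maximum is treated in the same way.

Suppose now that $\nabla V(x_0)=0$ and that $A:=D^2V(x_0)$ is invertible. By \eqref{gradient},
\[
|\xi-A^{-1}\nabla\Psi_r(\xi)-x_0|\le C\delta^2+Cr\le\delta\qquad\text{for all }\xi\in D,
\]
if first $\delta$ and then $r$ is small. By Brouwer's theorem the map $\xi\mapsto\xi-A^{-1}\nabla\Psi_r(\xi)$ has a fixed point in $D$, and the claim follows.

Let $\xi_\eps$ be a critical point of $\Psi_r$ closest to $x_0$. The claim shows that $\xi_\eps\to x_0$ as $\eps\to0$. The set $E^\eps:=\xi_\eps+rE_{u_{r,\xi_\eps}}$ has volume $\eps$, and its $H_s^\Omega$ curvature is constant by Proposition \ref{p:center}. The bound on $w_\eps:=\rho(u_{r,\xi_\eps})-1$ follows from \eqref{size} and \eqref{embed}.
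\end{proof}

\begin{remark}
The proof gives the better estimate $\|w_\eps\|_{C^m(S)}\le Cr^{2+2s}$. Indeed, $T^*$ annihilates $(g(x),0,0)$ when $g$ is affine, and $V(\xi+rx)$ is an affine function of $x$ up to $O(r^2)$ in $\A$. Hence $\|G(\xi,r,t,0)\|_X\le C|t|r^2$, which can be used in \eqref{size}.
\end{remark}

For the corollary we need the behavior of $V$ near $\partial\Omega$.

\begin{lemma}\label{l:boundary}
Let $\Omega$ be bounded and smooth. For small $d>0$, the field $\nabla V$ points strictly outward on the boundary of $\Omega^d:=\{x\in\Omega:\dist(x,\partial\Omega)\ge d\}$.
\end{lemma}

\begin{proof}
A point of $\partial\Omega^d$ has the form $x=\bar x-d\nu$, where $\bar x\in\partial\Omega$ and $\nu$ is the outer normal both to $\Omega$ at $\bar x$ and to $\Omega^d$ at $x$. With $\Sigma:=((\R^N\setminus\Omega)-x)/d$, a change of variables gives
\[
d^{1+2s}\,\nabla V(x)\cdot\nu=p\int_\Sigma\frac{z\cdot\nu}{|z|^{p+2}}\di z .
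\]
The set $\Sigma$ lies in $\{|z|\ge1\}$, where $|z|^{-p-1}$ is integrable. By the uniform interior and exterior ball conditions, $\Sigma$ tends to $\{z\cdot\nu>1\}$ locally in measure as $d\to0$, uniformly in $\bar x$. So the right-hand side converges uniformly to a positive constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Fix $d$ so small that Lemma \ref{l:boundary} holds and that $\Omega^d$ is a smooth deformation retract of $\Omega$. Choose $U\Subset\Omega$ containing $\Omega^d$. By \eqref{gradient}, for small $r$ the field $\nabla\Psi_r$ also points strictly outward on $\partial\Omega^d$. A smooth function on a compact manifold with boundary whose gradient points strictly outward has at least as many critical points as the category of the manifold. This is the Lusternik--Schnirelman theorem \cite[Chapter 9]{AM}, which applies because the descending gradient flow preserves the manifold. Thus $\Psi_r$ has at least $\cat(\Omega)$ critical points, and Proposition \ref{p:center} applies to each of them.

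Different centers give different sets. Indeed, if $E=\xi+rE_u$ with $u\in X$, then
\[
\int_E\frac{y-\xi}{|y-\xi|}\di y=r^N\int_S\Big(\frac1N+u(x)\Big)x\di x=0 .
\]
So $\xi$ is the unique minimizer of the strictly convex function $\zeta\mapsto\int_E|y-\zeta|\di y$.
\end{proof}

\begin{remark}\label{r:one}
If $N=1$, then $H_s^\Omega=H_s^{\R}-V$ takes the same value at both ends of $(\xi-r,\xi+r)$ exactly when $V(\xi+r)=V(\xi-r)$. Under the hypotheses of Theorem \ref{main} we have $V''>0$ and $V'(x_0)=0$. Hence $V(\xi+r)-V(\xi-r)$ changes sign between $\xi=x_0-r$ and $\xi=x_0+r$, which proves the theorem. The corollary follows as well, since $V$ blows up at $\partial\Omega$ and so has a minimum in each component of $\Omega$.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:first}]
Write $E(\tau):=\phi_\tau(E)$. Let $P^\delta$ and $H^\delta$ be defined like $P_s(\cdot,\Omega)$ and $H_s^\Omega$, with the kernel replaced by $K_\delta$, which is Lipschitz and integrable. For small $\tau$,
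\[
P^\delta(E(\tau))=\int_{E(\tau)}\int_\Omega K_\delta(x-y)\di y\di x-\int_{E(\tau)}\int_{E(\tau)}K_\delta(x-y)\di y\di x .
\]
The rule for differentiating an integral over a moving domain then gives
\begin{equation}\label{trunc}
\frac{\di}{\di\tau}P^\delta(E(\tau))=\int_{\partial E(\tau)}H^\delta(\partial E(\tau))\,Y\cdot\nu ,
\end{equation}
and both $H^\delta$ and the right-hand side are continuous.

The sets $E(\tau)$ satisfy uniform interior and exterior ball conditions. Hence the average of $\chi_{\Omega\setminus E(\tau)}-\chi_{E(\tau)}$ over a sphere of small radius $\ell$ centered on $\partial E(\tau)$ is $O(\ell)$. It follows that the principal value exists and that
\[
|H_s^\Omega(\partial E(\tau))-H^\delta(\partial E(\tau))|\le C\int_0^\delta\ell^{-2s}\di\ell\le C\delta^{1-2s},
\]
uniformly in the point and in $\tau$. In particular $H_s^\Omega(\partial E)$ is continuous, and the right-hand side of \eqref{trunc} converges uniformly in $\tau$ as $\delta\to0$. Since $P^\delta(E(\tau))\to P_s(E(\tau),\Omega)<\infty$ by monotone convergence, we can pass to the limit in \eqref{trunc}.
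\end{proof}

\begin{thebibliography}{99}

\bibitem{AM2} A. Ambrosetti and A. Malchiodi, \emph{Perturbation methods and semilinear elliptic problems on $\R^n$}, Progress in Mathematics 240, Birkh\"auser, 2006.

\bibitem{AM} A. Ambrosetti and A. Malchiodi, \emph{Nonlinear analysis and semilinear elliptic problems}, Cambridge University Press, 2007.

\bibitem{AH} K. Atkinson and W. Han, \emph{Spherical harmonics and approximations on the unit sphere: an introduction}, Lecture Notes in Mathematics 2044, Springer, 2012.

\bibitem{CFW} X. Cabr\'e, M. M. Fall and T. Weth, \emph{Near-sphere lattices with constant nonlocal mean curvature}, Math. Ann. 370 (2018), 1513--1569.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem{CN} A. Cesaroni and M. Novaga, \emph{Stability and bifurcation of shrinking spheres for the fractional mean curvature flow}, arXiv:2611.30246 (2026).

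\bibitem{F} M. M. Fall, \emph{Area-minimizing regions with small volume in Riemannian manifolds with boundary}, Pacific J. Math. 244 (2010), 235--260.

\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot and M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015), 441--507.

\bibitem{MV} F. Maggi and E. Valdinoci, \emph{Capillarity problems with nonlocal surface tension energies}, Comm. Partial Differential Equations 42 (2017), 1403--1446.

\bibitem{MNP} A. Malchiodi, M. Novaga and D. Pagliardini, \emph{On critical points of the relative fractional perimeter}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021), 1407--1428; arXiv:1802.01510.

\bibitem{RS} P. Reiter and H. Schumacher, \emph{Sobolev gradients for the M\"obius energy}, Arch. Ration. Mech. Anal. 242 (2021), 701--746.

\bibitem{Y} R. Ye, \emph{Foliation by constant mean curvature spheres}, Pacific J. Math. 147 (1991), 381--396.

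\end{thebibliography}

\end{document}
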